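\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{Conditioned random paths and Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecouvey, Lesigne and Peign\'e attach a random path $\W$ to an integrable
highest weight module of a symmetrizable Kac-Moody algebra. They compute the
probability that $\W$ remains forever in the Weyl chamber, and deduce that the
conditioned walk has the law of the Pitman transform of $\W$. We give a short
proof of these results in full generality. The defining relations of an
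irreducible module bound the gap between its character and the Verma character
by one exponential for each simple root, and the expectation of the square root
of each exponential decreases geometrically along the walk. The proof needs no
sum over the Weyl group, no study of the drift and no law of large numbers. It
also gives an explicit speed of convergence.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of \cite{LLP}. Let $\g$ be a
symmetrizable Kac-Moody algebra and $V(\kappa)$ an irreducible module with
dominant highest weight $\kappa$. One obtains a random path $\W$ by
concatenating independent Littelmann paths of $V(\kappa)$, each drawn with a
probability which depends exponentially on its endpoint through parameters
$\tau_1,\ldots,\tau_n$. Theorem 6.2 of \cite{LLP} states that, for any dominant
starting point $\mu$,
\begin{equation}\label{main}
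\PP_\mu(\W(t)\in\C\text{ for all }t\geq0)
=S_\mu\prod_{\alpha\in R_+}(1-\tau^\alpha)^{m_\alpha},
\end{equation}
where $\C$ is the closed Weyl chamber and $S_\mu$ is the normalized character of
$V(\mu)$ evaluated at $\tau$. It follows that the walk conditioned by this event
is distributed as its generalized Pitman transform \cite[Corollary 6.3]{LLP}.

Results of this kind go back to O'Connell \cite{OC}, for the defining
representation in type $A$. The Pitman transform of a finite root system was
introduced in \cite{BBO}. Minuscule representations were treated in \cite{LLP0}
by renewal theory, and later by Chhaibi \cite{Ch} with the reflection principle.
For the general case, Lecouvey, Lesigne and Peign\'e introduce one twisted walk
for each element of the Weyl group. They prove that the steps are integrable,
locate all the drifts, and apply the law of large numbers. They then pass to the
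limit in the alternating sum, usually infinite, given by the Weyl-Kac formula.

The work closest to ours is that of Defosseux and Herent \cite[Section 5]{DH}.
They recover (\ref{main}) for the basic module in type $A_1^{(1)}$, with $\mu=0$
and equal parameters, as a by-product of the law of the string coordinates of
$\W$. They use the fact that $S_\lambda$ is bounded by the Verma character
$S_\infty$ and tends to it far from the walls. The positivity of the drift and
the law of large numbers then carry the walk away from the walls. The comparison
with $S_\infty$ is therefore not new. Neither is the identification of a
survival probability with a bounded harmonic function; see \cite{De} for
Brownian motion in an affine chamber.

Our simplification is to replace all the asymptotic arguments by two
inequalities. The first is read off the presentation of $V(\lambda)$ by
generators and relations:
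\[
0\leq1-S_\lambda/S_\infty\leq\sum_{i=1}^n\tau_i^{\lambda(h_i)+1}.
\]
The second comes from the symmetry of the weights under one simple reflection:
a step $X$ satisfies $\EE\big(\tau_i^{X(1)(h_i)/2}\big)<1$. Since
$\lambda\mapsto S_\lambda$ is harmonic for the killed walk, (\ref{main}) follows
by taking the expectation of the first inequality at time $\ell$. This last step
is the classical exponential bound of Cram\'er and Chernoff. One-dimensional
Laplace transforms are used in a similar spirit by Garbit and Raschel \cite{GR}
to estimate survival probabilities in pyramids. The harmonicity of $S_\lambda$
and the law of the Pitman transform are known from \cite{OC,BBO,LLP0,LLP}, and we
include their short proofs. No result of \cite{LLP} is used. We rely only on
standard facts from Kac's book and on Littelmann's path model, which are stated
below.

Section 2 collects these facts and proves the first inequality. In Section 3 we
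define $\W$ and its Pitman transform and prove the second. Section 4 contains the
main theorem, the law of the conditioned path and the extension to reducible
modules. Statement numbers in \cite{LLP} refer to the arXiv version.

\bigskip

\noindent\textbf{MSC classification:} 05E10, 17B67, 60G50, 60J10.

\section{Characters of symmetrizable Kac-Moody algebras}

\subsection{Background on highest weight modules}

Let $\g$ be the Kac-Moody algebra of an indecomposable symmetrizable generalized
Cartan matrix of size $n$. We write $\alpha_i$ for the simple roots, $h_i$ for
the simple coroots and $e_i,f_i$ for the Chevalley generators. The set of
positive roots is $R_+$, the multiplicity of $\alpha\in R_+$ is $m_\alpha$, and
$Q_+=\bigoplus_i\mathbb{Z}_{\geq0}\alpha_i$. With $P$ the weight lattice, set
\[
\C=\{x\in P\otimes\mathbb{R}\mid x(h_i)\geq0\text{ for all }i\},
\qquad P_+=P\cap\C .
\]
Let $U$ be the enveloping algebra of the subalgebra generated by
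$f_1,\ldots,f_n$. It is graded by $-Q_+$, and it is the underlying space of every
Verma module. For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible module
with highest weight $\lambda$ and $v_\lambda$ a highest weight vector. We use two
classical facts \cite[Proposition 10.1 and Corollary 10.4]{Kac}.

\begin{enumerate}
\item[(K1)] The weight multiplicities of $V(\lambda)$ are invariant under each
reflection $s_i:\gamma\mapsto\gamma-\gamma(h_i)\alpha_i$.
\item[(K2)] The map $u\mapsto uv_\lambda$ from $U$ to $V(\lambda)$ is onto, with
kernel $\sum_{i}Uf_i^{\lambda(h_i)+1}$.
\end{enumerate}

\subsection{Comparison with the Verma character}

Fix $\tau=(\tau_1,\ldots,\tau_n)\in\,]0,1[^n$. For $\beta=\sum_ik_i\alpha_i$,
write $\tau^\beta=\prod_i\tau_i^{k_i}$. Set
\[
S_\lambda=\sum_{\beta\in Q_+}\dim V(\lambda)_{\lambda-\beta}\,\tau^\beta,
\qquad
S_\infty=\sum_{\beta\in Q_+}\dim U_{-\beta}\,\tau^\beta
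=\prod_{\alpha\in R_+}(1-\tau^\alpha)^{-m_\alpha},
\]
the last equality being the Poincar\'e-Birkhoff-Witt theorem. \emph{We assume
throughout that $S_\infty<\infty$.}

\medskip

\noindent\textbf{Remark:} This covers all the parameters allowed in \cite{LLP},
namely $]0,1[^n$ in finite and affine types and $]0,\frac1n[^n$ in indefinite
type. In the first two cases the $m_\alpha$ are bounded by a constant $c$
\cite[Proposition 5.1, Corollaries 7.4 and 8.3]{Kac}. Hence
$\sum_\alpha m_\alpha\tau^\alpha\leq c\prod_i(1-\tau_i)^{-1}$ and the product
converges. In any type, $U$ is spanned by the words in the $f_i$, so
$S_\infty\leq\sum_{k\geq0}(\tau_1+\cdots+\tau_n)^k$. This is finite when
$\tau_1+\cdots+\tau_n<1$.

\begin{lemma}\label{LemVerma}
For any $\lambda\in P_+$, we have
\[
0\leq1-\frac{S_\lambda}{S_\infty}\leq\sum_{i=1}^n\tau_i^{\lambda(h_i)+1}.
\]
\end{lemma}

\begin{proof}
By (K2), $S_\infty-S_\lambda$ is the generating series of the graded space
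$\sum_iUf_i^{\lambda(h_i)+1}$. It is thus nonnegative, and at most the sum of the
series of the $n$ summands. Right multiplication by $f_i^k$ maps $U$ onto
$Uf_i^k$ and shifts degrees by $-k\alpha_i$. So the series of $Uf_i^k$ is at most
$\tau_i^kS_\infty$.
\end{proof}

In particular every $S_\lambda$ is finite. Note also that $S_\lambda\geq1$ and
$S_0=1$.

\subsection{Background on the path model}

A \emph{path} is a piecewise linear path in $P\otimes\mathbb{R}$ with rational
turning points, which starts at $0$ and ends at a point of $P$. The endpoint of
$\pi$ is its \emph{weight} $\wt(\pi)$. We write $\ast$ for concatenation, and
$\mu+\pi\subset\C$ when the translate of $\pi$ by $\mu$ stays in $\C$. A path
$\eta$ contained in $\C$ is called \emph{dominant}, and $B(\eta)$ then denotes
the set of paths generated from $\eta$ by Littelmann's root operators. We do not
need the definition of these operators, only the character formula and the
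tensor product rule of \cite{Lit}.

\begin{theorem}[Littelmann]\label{ThLit}
Let $\eta$ and $\eta'$ be dominant paths with weights $\mu$ and $\kappa$.
\begin{enumerate}
\item The character of $V(\mu)$ is $\sum_{b\in B(\eta)}e^{\wt(b)}$.
\item Concatenation identifies $B(\eta)\times B(\eta')$ with the disjoint union
of the sets $B(\eta\ast\pi)$, over the paths $\pi\in B(\eta')$ such that
$\mu+\pi\subset\C$. Accordingly, $V(\mu)\otimes V(\kappa)$ is the direct sum of
the modules $V(\mu+\wt(\pi))$ over the same paths $\pi$.
\end{enumerate}
\end{theorem}

We write $m_{\mu,\kappa}^\lambda$ for the multiplicity of $V(\lambda)$ in
$V(\mu)\otimes V(\kappa)$.

\section{Random paths from highest weight modules}

\subsection{The random path and its steps}

Fix $\kappa\in P_+$ and any dominant path $\pi_\kappa$ of weight $\kappa$. We
assume that $\kappa(h_j)\neq0$ for some $j$. This is implicit in \cite{LLP}:
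otherwise $V(\kappa)$ has dimension one, and $\W$ is deterministic and never
leaves $\C$. Set $B=B(\pi_\kappa)$, with each path parametrized by $[0,1]$. By
Theorem \ref{ThLit} (1),
\[
p_\pi=\tau^{\kappa-\wt(\pi)}/S_\kappa
\]
is a probability distribution on $B$. Let $X_1,X_2,\ldots$ be independent with
law $p$. Under $\PP_\mu$, where $\mu\in P_+$, the random path is
\[
\W(t)=\mu+X_1(1)+\cdots+X_{\ell-1}(1)+X_\ell(t-\ell+1)
\quad\text{for }t\in[\ell-1,\ell],
\]
and the random walk is $W_\ell=\W(\ell)$. Let $E_\ell$ be the event that $\W$
stays in $\C$ during $[0,\ell]$. These events decrease to
$E=(\W(t)\in\C\text{ for all }t\geq0)$. We set $\psi_\ell(\mu)=\PP_\mu(E_\ell)$
and $\psi(\mu)=\PP_\mu(E)$.

\begin{lemma}\label{LemTheta}
Let $\xi_i=X_1(1)(h_i)$ and $\theta_i=\EE\big(\tau_i^{\xi_i/2}\big)$. Then
$\theta_i<1$ for $i=1,\ldots,n$.
\end{lemma}

\begin{proof}
We have
$\PP(X_1(1)=\gamma)=\dim V(\kappa)_\gamma\,\tau^{\kappa-\gamma}/S_\kappa$. If
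$\gamma(h_i)=k$, then $(s_i\gamma)(h_i)=-k$ and
$\tau^{\kappa-s_i\gamma}=\tau_i^k\tau^{\kappa-\gamma}$. So (K1) gives
$\PP(\xi_i=-k)=\tau_i^k\,\PP(\xi_i=k)$. Grouping the values $k$ and $-k$, we get
\[
1-\theta_i=\sum_{k\geq1}\big(1+\tau_i^k-2\tau_i^{k/2}\big)\PP(\xi_i=k)
=\sum_{k\geq1}\big(1-\tau_i^{k/2}\big)^2\,\PP(\xi_i=k).
\]
This is positive as soon as some weight of $V(\kappa)$ is nonzero on $h_i$. Let
$J$ be the set of indices with this property; it is nonempty by our assumption
on $\kappa$. Suppose a weight $\gamma$ has $\gamma(h_j)\neq0$, and let $i$ be a
neighbor of $j$ in the Dynkin diagram. The weights $\gamma$ and $s_j\gamma$ take
different values on $h_i$, so $i\in J$. The diagram is connected, hence
$J=\{1,\ldots,n\}$.
\end{proof}

\subsection{The Pitman transform}\label{SubPit}

We regard a word $b=(\pi_1,\ldots,\pi_\ell)\in B^\ell$ as the path
$\pi_1\ast\cdots\ast\pi_\ell$ run during $[0,\ell]$. Its probability is
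\begin{equation}\label{pb}
p_b=p_{\pi_1}\cdots p_{\pi_\ell}=\tau^{\ell\kappa-\wt(b)}/S_\kappa^\ell .
\end{equation}
By Theorem \ref{ThLit} (2) and induction, $B^\ell$ is the disjoint union of the
sets $B(\eta)$, where $\eta$ runs over the dominant words of length $\ell$. The
\emph{generalized Pitman transform} $\mathfrak{P}$ sends each $b\in B(\eta)$ to
$\eta$. The same rule shows that $\mathfrak{P}(b\ast\pi)$ begins with
$\mathfrak{P}(b)$ for any $\pi\in B$. There is thus a random path $\HH$, starting
at $0$, whose restriction to each interval $[0,\ell]$ is
$\mathfrak{P}(X_1\ast\cdots\ast X_\ell)$. We set $H_\ell=\HH(\ell)$.

\section{The random path conditioned to stay in the chamber}

\subsection{Computation of $\psi$}

\begin{theorem}\label{ThMain}
For any $\mu\in P_+$ and any $\ell\geq0$, we have
\begin{equation}\label{rate}
0\leq\psi_\ell(\mu)-\frac{S_\mu}{S_\infty}
\leq\sum_{i=1}^n\tau_i^{1+\mu(h_i)/2}\,\theta_i^{\,\ell}.
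\end{equation}
Consequently
\[
\psi(\mu)=\frac{S_\mu}{S_\infty}
=S_\mu\prod_{\alpha\in R_+}(1-\tau^\alpha)^{m_\alpha},
\]
which is positive and independent of $\kappa$.
\end{theorem}

\begin{proof}
Take characters in Theorem \ref{ThLit} (2), divide by $e^{\mu+\kappa}$ and
specialize $e^{-\alpha_i}$ to $\tau_i$. All the terms are nonnegative, and we
obtain
\[
S_\mu S_\kappa=\sum_{\pi\in B,\ \mu+\pi\subset\C}
\tau^{\kappa-\wt(\pi)}S_{\mu+\wt(\pi)}.
\]
This says that $S_\mu=\EE_\mu(S_{W_1};E_1)$ for every $\mu\in P_+$. The steps
being independent, induction gives $S_\mu=\EE_\mu(S_{W_\ell};E_\ell)$. Therefore
\[
\psi_\ell(\mu)-\frac{S_\mu}{S_\infty}
=\EE_\mu\Big(1-\frac{S_{W_\ell}}{S_\infty}\,;\,E_\ell\Big).
\]
On $E_\ell$ we have $W_\ell(h_i)\geq0$ for all $i$. So Lemma \ref{LemVerma}
applies, and
\[
0\leq1-\frac{S_{W_\ell}}{S_\infty}\leq\sum_{i=1}^n\tau_i^{1+W_\ell(h_i)}
\leq\sum_{i=1}^n\tau_i^{1+W_\ell(h_i)/2}.
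\]
By independence again, the expectation of the last sum over the whole
probability space is the right-hand side of (\ref{rate}). This proves
(\ref{rate}). Now let $\ell\to\infty$ and use Lemma \ref{LemTheta}.
\end{proof}

\noindent\textbf{Remark:} For the defining representation of $\mathfrak{sl}_2$,
the walk moves up with probability $1/(1+\tau_1)$ and down otherwise. The upper
bound of Lemma \ref{LemVerma} is an equality, and the theorem is the gambler's
ruin formula $\psi(\mu)=1-\tau_1^{\mu(h_1)+1}$. In general, the lemma plays the
role of a union bound over the $n$ walls.

\subsection{Law of the conditioned path}

\begin{corollary}\label{CorLaw}
Under $\PP_\mu(\,\cdot\mid E)$, the walk $W$ is a Markov chain on $P_+$ with
transition matrix
\[
\Pi(\nu,\lambda)=m_{\nu,\kappa}^\lambda\,\tau^{\kappa+\nu-\lambda}
\frac{S_\lambda}{S_\kappa S_\nu}.
\]
Moreover, the law of $\HH$ is the law of $\W$ under $\PP_0(\,\cdot\mid E)$. In
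particular, $H$ is a Markov chain with the same matrix $\Pi$, and this matrix
does not depend on the choice of $\pi_\kappa$.
\end{corollary}

\begin{proof}
Let $b=(\pi_1,\ldots,\pi_\ell)$ satisfy $\mu+b\subset\C$, and set
$\lambda_k=\mu+\wt(\pi_1)+\cdots+\wt(\pi_k)$. By independence and Theorem
\ref{ThMain},
\begin{equation}\label{cond}
\PP_\mu\big((X_1,\ldots,X_\ell)=b\mid E\big)
=p_b\,\frac{\psi(\lambda_\ell)}{\psi(\mu)}
=p_b\,\frac{S_{\lambda_\ell}}{S_\mu}
=\prod_{k=1}^\ell p_{\pi_k}\frac{S_{\lambda_k}}{S_{\lambda_{k-1}}}.
\end{equation}
Once the $\lambda_k$ are fixed, Theorem \ref{ThLit} (2) leaves
$m_{\lambda_{k-1},\kappa}^{\lambda_k}$ choices for $\pi_k$. Summing over them
gives $\prod_k\Pi(\lambda_{k-1},\lambda_k)$, which proves the first assertion.

Next let $\eta\in B^\ell$ be dominant, of weight $\lambda$. By (\ref{pb}) and
Theorem \ref{ThLit} (1),
\[
\PP\big(\HH|_{[0,\ell]}=\eta\big)=\sum_{b\in B(\eta)}p_b
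=p_\eta\sum_{b\in B(\eta)}\tau^{\lambda-\wt(b)}=p_\eta S_\lambda .
\]
This is the value of (\ref{cond}) for $\mu=0$ and $b=\eta$. Both laws are carried
by dominant paths, so they coincide.
\end{proof}

\subsection{The case of reducible modules}

Let $\varkappa\subset P_+$ be a finite set such that $\dim V(\kappa)>1$ for at
least one $\kappa\in\varkappa$, and let $(c_\kappa)_{\kappa\in\varkappa}$ be
positive numbers with sum $1$. Suppose that each step is drawn by choosing
$\kappa$ with probability $c_\kappa$, and then a path of $B(\pi_\kappa)$ as in
Section 3. In finite type, the walk attached in \cite[Theorem 6.4]{LLP} to the
module $\bigoplus_\kappa V(\kappa)^{\oplus a_\kappa}$ is the case where
$c_\kappa$ is proportional to $a_\kappa\tau^{-\kappa}S_\kappa$. That theorem is
therefore contained in the following statement, valid in every type.

\begin{theorem}
Theorem \ref{ThMain} and Corollary \ref{CorLaw} hold for this random path, with
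$\theta_i$ and $\Pi$ replaced by their averages over $\kappa$ with weights
$c_\kappa$.
\end{theorem}

\begin{proof}
The identity $S_\mu=\EE_\mu(S_{W_1};E_1)$ and the definition of $\theta_i$ are
linear in the law of a step. The identity thus persists. The new $\theta_i$ is an
average of numbers which are at most $1$ and not all equal to $1$, so
$\theta_i<1$. The proof of Theorem \ref{ThMain} uses nothing else about the
steps. The Pitman transform is defined as in \S\,\ref{SubPit} on each product
$B(\pi_{\kappa_1})\times\cdots\times B(\pi_{\kappa_\ell})$. On such a product the
factor $c_{\kappa_1}\cdots c_{\kappa_\ell}$ is constant, so we still have
$p_b=p_\eta\tau^{\wt(\eta)-\wt(b)}$ for $b\in B(\eta)$. The proof of Corollary
\ref{CorLaw} then applies, with an additional sum over $\kappa$ at each step.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann paths and
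Brownian paths}, Duke Math. J. \textbf{130} (2005), 127--167.

\bibitem{Ch} R. Chhaibi, \emph{Non-Archimedean Whittaker functions as
characters: a probabilistic approach to the Shintani-Casselman-Shalika formula},
arXiv:1409.4615.

\bibitem{De} M. Defosseux, \emph{Affine Lie algebras and a conditioned space-time
Brownian motion in an affine Weyl chamber}, arXiv:1410.7229.

\bibitem{DH} M. Defosseux and C. Herent, \emph{A converse to Pitman's theorem for
a space-time Brownian motion in a type $A_1^1$ Weyl chamber}, arXiv:2211.03439.

\bibitem{GR} R. Garbit and K. Raschel, \emph{Random walks with drift inside a
pyramid: convergence rate for the survival probability}, arXiv:2211.16050.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{LLP0} C. Lecouvey, E. Lesigne and M. Peign\'e, \emph{Random walks in
Weyl chambers and crystals}, Proc. London Math. Soc. \textbf{104} (2012),
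323--358.

\bibitem{LLP} C. Lecouvey, E. Lesigne and M. Peign\'e, \emph{Conditioned random
walks from Kac-Moody root systems}, Trans. Amer. Math. Soc. \textbf{368} (2016),
3177--3210; arXiv:1306.3082.

\bibitem{Lit} P. Littelmann, \emph{Paths and root operators in representation
theory}, Ann. of Math. \textbf{142} (1995), 499--525.

\bibitem{OC} N. O'Connell, \emph{Conditioned random walks and the RSK
correspondence}, J. Phys. A \textbf{36} (2003), 3049--3066.

\end{thebibliography}

\end{document}
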